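\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\let\eps\varepsilon
\let\phi\varphi
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\setlist[enumerate]{leftmargin=*,itemsep=0mm,topsep=2mm}

\title[The error term in the bandwidth theorem]{Pathwidth, planarity, and the error term in the bandwidth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the bandwidth theorem, minimum degree $(1-\frac1r)n+o(n)$ forces every spanning $r$-colourable graph $H$ of bounded degree and sublinear bandwidth. We reduce the error term to $O(\sqrt n)$ when $H$ is planar or has bounded genus. This order is best possible for $r=2$ and $r=3$. In particular, every $n$-vertex graph with minimum degree $\frac34n+C_\Delta\sqrt n$ contains all $n$-vertex planar graphs of maximum degree $\Delta$. For arbitrary $H$ with maximum degree $\Delta$ and pathwidth $w$ we obtain the error term $O(w^{1/\Delta}n^{1-1/\Delta})$, where the exponent $1/\Delta$ has the right order for fixed $r$. If the colouring is acyclic, then $O(w)$ suffices.
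\end{abstract}

\maketitle

\section{Introduction}

Minimum degree conditions for spanning subgraphs come in two kinds. For a few special graphs they are known very precisely. Examples are powers of Hamilton cycles~\cite{KSS98}, $F$-factors, for which $(1-1/\chi(F))n+O(1)$ suffices~\cite{KSS01}, and trees of bounded degree, for which the worst case is $n/2+\Theta(\log n)$~\cite{CLNS}. For broad classes they are known only asymptotically. The central result here is the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, conjectured by Bollob\'as and Koml\'os. For all $r$, $\Delta$ and $\gamma>0$ it provides $\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1r)n+\gamma n$ contains every $r$-colourable $n$-vertex graph $H$ of maximum degree at most $\Delta$ and bandwidth at most $\beta n$.

B\"ottcher, Pruessmann, Taraz and W\"urfl~\cite{BPTW} showed that for bounded degree graphs sublinear bandwidth is equivalent to sublinear separators. They deduced that minimum degree $\frac34n+o(n)$ forces all bounded degree planar graphs. (An earlier embedding theorem phrased in terms of separators is due to Csaba~\cite{Csa08}.) In this paper we ask how large the error term in these results really has to be.

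\medskip

Some error term is needed. If $G$ consists of two equal cliques with $2s$ common vertices, then $\delta(G)=n/2+s-1$ and every spanning subgraph of $G$ has a balanced separator of size $2s$. So the square grid needs $s=\Omega(\sqrt n)$. Abbasi~\cite{Abb}, answering a question of Szemer\'edi, showed that in general one must have $\beta\le4\gamma$.

Two difficulties stand in the way of a matching upper bound. First, bandwidth is too coarse a parameter. Binary trees already have bandwidth of order $n/\log n$, so even a linear dependence between $\beta$ and $\gamma$ would not come close to $\sqrt n$. Secondly, small separators are not enough. The extra edges of $G$ may form a sparse graph with no dense spots, and the edges of $H$ near a separator have to be placed in this graph. We shall see that for this reason graphs of \emph{bounded} bandwidth can require an error term $n^{1-\eps}$.

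\medskip

We prove that these edges near a separator are all one has to worry about (Theorem~\ref{thm:collar}). This reduces the spanning problem to a Tur\'an type problem for small bipartite graphs, and gives an error term which is polynomial in the pathwidth. For planar $H$ we then choose the separator so that the bipartite graphs have a special form (Theorem~\ref{thm:planar}), and we show that graphs of this form appear at degree $O(\sqrt n)$ (Theorem~\ref{thm:ring}). Altogether,
\[
 \delta(G)\ge\Big(1-\frac1{\chi(H)}\Big)n+C_\Delta\sqrt n
\]
forces every planar $n$-vertex graph $H$ of maximum degree $\Delta$ (Theorem~\ref{thm:main}). To our knowledge, no error term of the form $n^{1-\eps}$ was previously known for this class.

\section{Definitions and Results}\label{sec:results}

Throughout, $r,\Delta\ge2$ are fixed. Unless we say otherwise, implicit constants depend only on them. Both $G$ and $H$ have $n$ vertices, $\Delta(H)\le\Delta$, and $H$ comes with a proper colouring by $[r]=\{1,\dots,r\}$. The colouring is \emph{acyclic} if any two colour classes induce a forest.

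The \emph{pathwidth} $\pw(H)$ is the least $w$ for which $V(H)$ can be ordered so that every initial segment has at most $w$ vertices with a neighbour outside it (see~\cite{Kin}). It never exceeds the bandwidth. If such an ordering is cut at $j$ places, then deleting at most $jw$ vertices destroys all edges between the resulting intervals.

We need separators which divide all colour classes evenly.

\begin{definition}[splitter]
A set $S\subseteq V(H)$ is an $m$-splitter if $|S|\le m$ and $V(H)\setminus S$ can be partitioned into $2r$ groups, with no edges between different groups, such that each group contains $|Y|/(2r)\pm m$ vertices of each colour class $Y$. The level of a vertex $v$ is $\rho(v)=\dist_H(v,S)$, which may be infinite.
\end{definition}

The next two notions describe the parts of $H$ that are hard to embed and the parts of $G$ that have to receive them.

\begin{definition}[collar, patch]
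A collar of a set $S\subseteq V(H)$ is a connected bipartite subgraph $M$ of $H$ with non-empty sides $U$ and $W$ such that
\begin{enumerate}[label=\rm(\alph*)]
\item each of $U$ and $W$ is monochromatic,
\item $1\le\rho(v)\le7r$ for all $v\in V(M)$, and
\item each $u\in U$ is joined to $S$ by a path of length $\rho(u)$ which meets $M$ only in $u$.
\end{enumerate}
A $d$-patch is a bipartite graph with sides $A$ and $B$ such that $n/(8r)\le|A|\le n$, $|B|\le n$, and all vertices of $A$ have degree at least $d$. A bipartite graph with sides $U$ and $W$ fits into the patch if it has an embedding which sends $U$ into $A$ and $W$ into $B$.
\end{definition}

\begin{theorem}[collars$\to$embedding]\label{thm:collar}
There is $C=C(r,\Delta)$ such that the following holds for all $m\ge1$. Suppose that $\pw(H)\le m$, that $S$ is an $m$-splitter, and that every collar of $S$ fits into every $m$-patch. If $\delta(G)\ge(1-\frac1r)n+Cm$, then $G$ contains $H$.
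\end{theorem}

For planar graphs we shall arrange that all collars have the following form.

\begin{definition}[bead, ring]
A bead is a bipartite graph with sides $U$ and $W$ which is built as follows. Start with two vertices of $U$, the terminals. Repeatedly choose two vertices of $U$ which are the terminals or have a common neighbour, and add a new vertex of $W$ adjacent to these two and to any number of new vertices of $U$.

A bead $Q$ is symmetric if some automorphism exchanges its terminals. In this case the ring $Q^{(\ell)}$ arises from a cycle of length $\ell$ by replacing each edge with a copy of $Q$ whose terminals are the ends of that edge.
\end{definition}

\begin{theorem}[planar$\to$rings]\label{thm:planar}
There is a symmetric bead $Q=Q(r,\Delta)$ with the following property. If $H-S_0$ is planar, then there is $S\supseteq S_0$ with $|S|=O(|S_0|)$ such that every collar $M$ of $S$ is contained, with sides preserved, in a ring $Q^{(\ell)}$ with $6\le\ell\le6+|V(M)|$.
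\end{theorem}

\begin{theorem}[rings$\to$patches]\label{thm:ring}
For every symmetric bead $Q$ there is $C=C(r,Q)$ such that for all $\ell\ge6$ the ring $Q^{(\ell)}$ fits into every $d$-patch with $d\ge C(\sqrt n+\ell)$.
\end{theorem}

Our main result combines these three theorems.

\begin{theorem}[error term theorem]\label{thm:main}
For all $r,\Delta\ge2$ there is $C$ such that the following holds. Let $H$ be an $r$-colourable $n$-vertex graph with $\Delta(H)\le\Delta$ and $\pw(H)\le w$, where $w\ge1$. Then every $n$-vertex graph $G$ with
\[
 \delta(G)\ge\Big(1-\frac1r\Big)n+Cs
\]
contains $H$ in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $s=w^{1/\Delta}n^{1-1/\Delta}$;
\item $H$ has genus at most $g$, and $s=\sqrt{(g+1)n}$;
\item $H$ has an acyclic $r$-colouring, and $s=w$.
\end{enumerate}
\end{theorem}

Part~(c) is sharp for trees by~\cite{CLNS}. The next proposition shows that (b) is sharp for $r\le3$, and that the exponent $1/\Delta$ in~(a) cannot be raised beyond $O(r^2/\Delta)$, with an absolute implicit constant.

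\begin{proposition}[lower bounds]\label{prop:lower}
In each of the following cases there are $c>0$ and, for infinitely many $n$, an $r$-chromatic graph $H$ and a graph $G$ with $\delta(G)\ge(1-\frac1r)n+cs$ which does not contain $H$:
\begin{enumerate}[label=\rm(\alph*)]
\item $r\in\{2,3\}$, $H$ is planar, $\Delta(H)\le6$, and $s=\sqrt n$;
\item $r\ge2$ and $h\ge3$ are fixed, $H$ has bandwidth at most $2r^2h$, and $s=n^{1-2/h}$.
\end{enumerate}
\end{proposition}

In Section~\ref{sec:proofs} we first deduce Theorem~\ref{thm:main} from the other three theorems. Sections~\ref{sec:H}--\ref{sec:embed} prove Theorem~\ref{thm:collar}, and Sections~\ref{sec:planar}--\ref{sec:lower} prove the remaining statements. Section~\ref{sec:appl} collects consequences for particular graph classes.

\section{Proofs}\label{sec:proofs}

A vertex $x$ \emph{misses} $y$ if $xy$ is not an edge; in particular $x$ misses itself. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, $r$ and $\Delta$. Logarithms are to base $2$.

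\subsection{Proof of Theorem~\ref{thm:main}}

We use dependent random choice in a form close to that of Fox and Sudakov~\cite{FS}.

\begin{lemma}\label{lem:drc}
There is $c=c(\Delta)>0$ such that the following holds for every bipartite graph with sides $A$, $B$ and density at least $p>0$. Let $\mathcal F$ be a family of subsets of size at most $\Delta$ of a set $I$ with $|I|\le cp^\Delta|A|$, such that each element lies in at most $\Delta$ members. Then there is an injection $I\to A$ under which each member of $\mathcal F$ has at least $cp^\Delta|B|$ common neighbours.
\end{lemma}

\begin{proof}
Let $A'$ be the common neighbourhood of $\Delta$ independent uniform vertices of $B$. Let $Y$ count the sequences in $(A')^\Delta$ with fewer than $cp^\Delta|B|$ common neighbours, and put $N=(p^\Delta|A|)^\Delta$. Then $\Exp|A'|^\Delta\ge N$ by convexity, and $\Exp Y\le c^\Delta N$. So some outcome has $|A'|^\Delta-Y/(2c^\Delta)\ge N/2$, whence $|A'|\ge p^\Delta|A|/2$ and $Y\le2c|A'|^\Delta$.

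Map the elements of $I$ independently and uniformly to $A'$. The bad events are that two elements collide, or that a member of $\mathcal F$ has too few common neighbours. Each event involves at most $\Delta$ elements, and the events involving a given element have total probability at most $2c+2\Delta c$. For small $c$ the Lov\'asz local lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $s\le n$. Alon's necklace theorem~\cite{Alon} says that a sequence in which each of $r$ colours occurs a multiple of $2r$ times can be cut at no more than $(2r-1)r$ places so that the intervals can be shared among $2r$ groups, each receiving the same amount of every colour. Apply it to an ordering witnessing the pathwidth, ignoring fewer than $2r$ vertices of each colour. This gives an $O(\pw(H)+1)$-splitter $S$. The collars of any set $S$ have $O(|S|)$ vertices. We verify the hypotheses of Theorem~\ref{thm:collar} for $m=C's$ with a large constant $C'$.

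(a) Here $s\ge w$. In an $m$-patch, add isolated vertices to $B$ until $|B|=n$. The density is then at least $p=m/n$, and $p^\Delta n\ge C'w$. Given a collar $M$, apply Lemma~\ref{lem:drc} to $I=U$ and the sets $N_M(y)$ with $y\in W$. Then embed $W$ greedily.

(b) Deleting $O(\sqrt{gn})$ vertices makes $H$ planar~\cite{DV}, and planar graphs have pathwidth $O(\sqrt n)$~\cite{Bod,LT}. Hence $\pw(H)=O(s)$. Let $S_0$ be the union of the deleted set and the splitter, and replace $S$ by the superset of $S_0$ given by Theorem~\ref{thm:planar}. This is still an $O(s)$-splitter. Its collars lie in rings of length $O(s)$, which fit into every $m$-patch by Theorem~\ref{thm:ring}.

(c) Use the acyclic colouring. Every collar is a tree with $O(w)$ vertices, and every $m$-patch has a subgraph of minimum degree at least $m/(16r)$. So collars fit greedily.
\end{proof}

\subsection{Splitters and defects}\label{sec:H}

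The extremal hosts for Theorem~\ref{thm:collar} are described by a permutation $\sigma$ of $[r]$, which is the identity or the transposition $(r-1\ \ r)$. They have $r$ almost equal parts, and part $j$ is almost completely joined to every part other than $\sigma(j)$. For the transposition, the last two parts are thus almost cliques.

Given a partition $X_1,\dots,X_r$ of $V(H)$, a \emph{defect} is an edge with one end in $X_j$ and the other in $X_{\sigma(j)}$, for some $j$. Like the decomposition lemma of~\cite{BPTW}, the next lemma distributes vertices according to their distance from a separator.

\begin{lemma}[defect lemma]\label{lem:H}
Let $S$ be an $m$-splitter, where $m\ge1$ and $m/n\ll1$. Let $\sigma$ be as above and let $i\in[r]$. Then $V(H)$ has a partition into sets $X_1,\dots,X_r$ of size $n/r\pm O(m)$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item The defects form an induced bipartite subgraph $M$ of $H$ with sides $U\subseteq X_{\sigma(i)}$ and $W\subseteq X_i$. With these sides, each component of $M$ is a collar of $S$.
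\item For all $j,j'\in[r]$ there are at least $n/(3r)$ vertices $v\in X_j$ such that $N(v)\cap X_{\sigma(j')}$ is independent, and is empty if $\sigma(j')\notin\{j,j'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign each of the $r$ cyclic shifts of the colours to two of the groups.

\emph{Suppose that $\sigma$ is the identity.} Put the vertices of $S$ of colour $c$ into $X_c$. For a given group, choose permutations $\pi_0,\dots,\pi_l$ with $l\le2r$ such that $\pi_0$ is the identity, $\pi_l$ is the shift of the group, and $\pi_h=(i\ j_h)\circ\pi_{h-1}$ for some $j_h\ne i$. Let $a_h=\pi_{h-1}^{-1}(i)$ and $b_h=\pi_h^{-1}(i)$. For a vertex $v$ of the group set $h(v)=\min\{l,\lfloor\rho(v)/3\rfloor\}$, except that $h(v)=h-1$ if $v$ has level $3h$ and colour $a_h$ for some $h\in[l]$. If $v$ has colour $c$, put it into the class with index $\pi_{h(v)}(c)$.

A defect $uv$ must have $h(u)=h-1$ and $h(v)=h$ for some $h$, and the colours of $(u,v)$ must be $(a_h,b_h)$ or $(b_h,a_h)$. The latter would give $\rho(u)\le3h-1$ and $\rho(v)\ge3h+1$, which is impossible. So defects lie in $X_i$. They join vertices of colour $a_h$ and level $3h-1$ or $3h$, which we put into $U$, to vertices of colour $b_h$ and level $3h$ or $3h+1$, which we put into $W$. A neighbour of level $3h-1$ of such a vertex $u\in U$ does not have colour $a_h$, and so lies outside $M$. Hence every shortest path from $u$ to $S$ avoids the rest of its component, and (i) follows.

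\emph{Suppose that $\sigma$ is the transposition.} Recolour each group by its shift. Of the two groups with a given shift, give one the \emph{destination} $r-1$ and the other the destination $r$. By default, a vertex of a group goes to $X_c$ if it has colour $c\le r-2$, and to the class of its destination otherwise. We modify this rule near $S$.

If $i\ge r-1$, put $S$ into $X_{\sigma(i)}$. In the groups with destination $i$, also put into $X_{\sigma(i)}$ the vertices of colour $r-1$ and level at most $2$, and those of colour $r$ and level $1$. Each defect joins a vertex of colour $r-1$ and level $1$ or $2$ to a vertex of colour $r$ and level $2$ or $3$. Now (i) follows as before.

If $i\le r-2$, put $S$ and all vertices of level $1$ and colour $r-1$ or $r$ into $X_{r-1}$. Every edge between $X_{r-1}$ and $X_r$ now has an end of colour $r$. Move all these ends to $X_i$. The remaining defects join moved vertices, which go into $U$, to vertices of colour $i$. A moved vertex has level $1$, or it has level $2$ and a neighbour of level $1$ and colour $r-1$. This gives (i).

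In all cases the sizes follow from the definition of a splitter, since only $O(m)$ vertices have level at most $7r+1$. For (ii) take vertices of higher level. If $\sigma(j')\notin\{j,j'\}$, take them from groups with destination $j'$. These groups contain at least $n/(2r)-O(m)$ vertices of $X_j$.
\end{proof}

\subsection{Non-extremal hosts}

Far from the extremal hosts no error term is needed. Lang and Sanhueza-Matamala~\cite{LS} give a general framework for results of this kind; see also~\cite{Csa26} for trees. We need some extra control over the embedding, so we give a proof. We begin with the reduced graph.

\begin{lemma}\label{lem:R}
Let $t\ge2$ and $1/k\ll\eta\ll\nu\ll1/t$. Let $R$ be a $k$-vertex graph in which every vertex misses at most $(1/t+\eta)k$ vertices and every independent set has fewer than $(1/t-\nu)k$ vertices. If $t=2$, assume that $R$ is connected. Then:
\begin{enumerate}[label=\rm(\roman*)]
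\item for $j\in[t]$, every set of at least $(j/t-\nu)k$ vertices contains a $K_{j+1}$;
\item every vector in $[1-\eta,1+\eta]^{V(R)}$ is a non-negative combination of indicator vectors of $t$-cliques;
\item any two ordered $t$-cliques are joined by a sequence of ordered $t$-cliques in which one entry changes at a time.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $j=1$ is an assumption. For $j\ge2$ such a set $X$ induces minimum degree greater than $\frac{3j-4}{3j-1}|X|$. A $K_{j+1}$-free graph with this property is $j$-colourable by the Andr\'asfai--Erd\H os--S\'os theorem~\cite{AES}, and its largest colour class would be too large.

(ii) Normalise the vector to a probability measure $b$. By Farkas' lemma it suffices to show that a function $f$ with non-negative sum on every $t$-clique has non-negative $b$-mean. Let $F(x)$ be the least $\lambda$ with $b(\{f\le\lambda\})>x$. Put
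\[
 a_j=F(j/t+4j\eta)\quad(0\le j<t),\qquad a'_j=F(j/t-\nu/2)\quad(1\le j<t).
\]
Let $g_j=a_j-a_j'\ge0$, $h_j=a_j'-a_{j-1}\ge0$ and $\Sigma=\sum a_j$.

Every vertex misses a set of measure at most $1/t+4\eta$. So any $j<t$ vertices have a common neighbour with $f\le a_j$, and building a clique greedily gives $\Sigma\ge0$. By (i) we may instead start with a $K_{j+1}$ on which $f\le a_j'$. This gives $\Sigma+\sum_{i\le j}(a'_j-a_i)\ge0$, and therefore
\[
 g_j\le\Sigma+t\Big(\sum_{i\le j}h_i+\sum_{i<j}g_i\Big).
\]
By induction, $\sum g_j\le C_t(\Sigma+\sum h_j)$ for a constant $C_t$. Bounding $F$ from below by the step function with values $a_0,a_1',a_1,\dots,a_{t-1}$, we see that the mean of $f$ is
\[
 \int_0^1F\ge\frac\Sigma t+\frac\nu2\sum h_j-4t\eta\sum g_j\ge0 .
\]

(iii) Inside a $K_{t+1}$, which exists by (i), entries can be permuted freely. So we may ignore the order. We show by downward induction on $|J|$ that all $t$-cliques containing a given clique $J$ are joined to each other; the case $J=\emptyset$ is the claim. This is clear for $|J|\ge t-1$. Every smaller clique extends to a $t$-clique. Hence, by induction, all $t$-cliques which contain $J$ and meet a given component of the common neighbourhood $N(J)$ are joined. If $|J|\le t-3$, then any two vertices of $N(J)$ have a common neighbour in $N(J)$, and we are done. We are also done if $t=2$.

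So let $|J|=t-2\ge1$, and suppose that $N(J)$ splits into non-empty sets $A$ and $B$ with no edges between them. Both have size at most $(1/t+\eta)k$. As $|N(J)|\ge(2/t-t\eta)k$, both have size at least $(1/t-2t\eta)k$. Thus a vertex of $A$ misses at most $3t\eta k$ vertices outside $B$, and vice versa. It follows that $A$ and $B$ are connected and contain $t$-cliques $K_A$ and $K_B$. By (i), the common neighbourhood of $K_A\cup K_B$ contains a $(t-1)$-clique $K$. The cliques $J\cup K_A$, $K\cup K_A$, $K\cup K_B$ and $J\cup K_B$ provide the missing connection.
\end{proof}

We use the following form of the blow-up lemma. It is the case $p=1$ of~\cite[Lemma~1.21]{ABHKP}; see also~\cite[Lemma~6.7]{LS}.

\begin{lemma}[blow-up lemma]\label{lem:blow}
For all $\Delta,t\ge2$ and $\alpha,\zeta,d>0$ there is $\eps>0$ such that the following holds for every $k$ and all large $n$. Let $R'\subseteq R$ be graphs on $[k]$ with $\Delta(R')\le t$, and let $V_1,\dots,V_k$ partition $V(G)$ into sets of size between $n/(2k)$ and $2n/k$. Suppose that $(V_i,V_j)$ is $\eps$-regular of density at least $d$ whenever $ij\in E(R)$, and that every vertex of $V_i$ has at least $d|V_j|$ neighbours in $V_j$ whenever $ij\in E(R')$.

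Let $\Delta(H)\le\Delta$ and let $\psi\colon H\to R$ be a homomorphism with $|\psi^{-1}(i)|=|V_i|$ for all $i$. Suppose that $\psi^{-1}(i)$ contains at least $\alpha|V_i|$ vertices $v$ such that all paths of length at most two starting at $v$ are mapped into $R'$. Let at most $\eps|V_i|$ vertices of $\psi^{-1}(i)$ be given lists in $V_i$ of size at least $\zeta|V_i|$. Then $H$ has an embedding in $G$ which respects the lists.
\end{lemma}

\begin{lemma}[non-extremal lemma]\label{lem:N}
For $t,\Delta\ge2$ and $\mu>0$ there is $\xi>0$ such that the following holds for large $n$. Let $\delta(G)\ge(1-1/t-\xi)n$. Suppose that every set of at least $(1/t-\mu)n$ vertices of $G$ spans at least $\mu n^2$ edges and, if $t=2$, that any two disjoint sets of this kind are joined by at least $\mu n^2$ edges.

Let $\Delta(H)\le\Delta$, and let $T\subseteq V(H)$ be such that $T$ and all components of $H-T$ have at most $\xi n$ vertices. Let $H$ be properly coloured by $\{0,1,\dots,t\}$, with colour $0$ used only on $T$. Give each vertex of $T$ a list of at least $(1-\xi)n$ vertices of $G$. Finally let $P\subseteq V(H)$ and $X\subseteq V(G)$ satisfy $|P|\ge\mu n$ and $|X|\le\xi n$. Then there is an embedding $\phi$ of $H$ in $G$ which respects the lists and has $X\subseteq\phi(P)$.
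\end{lemma}

\begin{proof}
Let $\xi\ll\theta\ll\eps\ll\eps'\ll d\ll\eta\ll\nu\ll\mu,1/t$.

\emph{Partitioning $G$.} The degree form of the regularity lemma gives an exceptional set $V_0$, equal clusters $V_1,\dots,V_k$ with $\theta\ll1/k\le\eps$, and a reduced graph $R$ of $\eps$-regular pairs of density at least $2d$. Each vertex of $V_i$ has at most $3dn$ neighbours outside the clusters adjacent to $i$. By our assumptions on $G$, this property implies the hypotheses of Lemma~\ref{lem:R}, and it would do so with $4d$ in place of $3d$.

By Lemma~\ref{lem:R}(ii) and Carath\'eodory's theorem, the all-ones vector is a non-negative combination of at most $k$ indicator vectors of $t$-cliques. Split every cluster into $\lceil\eps^{-1/2}\rceil$ equal pieces. Rounding down gives disjoint $t$-cliques of pieces which cover all but at most $tk$ pieces. Move the uncovered vertices to $V_0$, and let $k$, $V_i$ and $R$ refer to the covered pieces from now on. Lemma~\ref{lem:R} still applies, and $R$ has a $K_t$-factor $R'$.

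Move to $V_0$ the few vertices which are adjacent to less than a $\frac32d$-fraction of some other cluster in their $R'$-clique, and further vertices so as to keep the clusters equal. Every $x\in V_0$ is adjacent to a $d$-fraction of at least $(1-1/t-\eta)k$ clusters. So in at least a third of the cliques of $R'$ this holds for $t-1$ of the clusters, and $x$ may join the remaining one. Distribute $V_0$ in this way, adding at most $3t|V_0|/k+1$ vertices to each cluster. Now the clusters partition $V(G)$, have size $(1\pm\eta/4)n/k$, and satisfy the conditions of Lemma~\ref{lem:blow} with parameters $\eps'$ and $d/2$.

\emph{Mapping $H$ to $R$.} Give each $t$-clique of $R$ weight $\theta n$, and add $\eta n/(2k)$ for the cliques of $R'$. By Lemma~\ref{lem:R}(ii), these weights can be increased to weights $\omega(K)$ with $\sum_{K\ni i}\omega(K)=|V_i|$ for all $i$.

Fix a clique $\{z_0,\dots,z_t\}$ in $R$. For each ordered $t$-clique $K$ fix a sequence $K^0,K^1,\dots$ in which at most one entry changes at a time, such that $K^0=K^1=(z_1,\dots,z_t)$ and $K^h=K$ for $k^t\le h\le\infty$. For each component of $H-T$, independently choose a $t$-clique $K$ with probability $t\omega(K)/n$ and order it uniformly at random. If a vertex $v$ of this component has colour $c$, let $\psi(v)$ be the $c$-th entry of $K^{\dist(v,T)}$. Send the vertices of $T$ of colour $c$ to $z_c$. Since only one entry changes at a time, $\psi$ is a homomorphism.

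Call $v$ \emph{deep} if $\dist(v,T)>k^t+2$. All but at most $\sqrt\xi n$ vertices are deep. The components have size at most $\xi n$, so by Chebyshev's inequality we can fix an outcome with the following property. For all $K$ and $i\in K$, the number of deep vertices with clique $K$ and image $i$ is $\omega(K)\pm\xi^{1/3}n$, and $\omega(K)|P|/n\pm\xi^{1/3}n$ of them lie in $P$.

If $J+i$ and $J+i'$ are $t$-cliques, then a deep vertex with clique $J+i$ and image $i$ may be sent to $i'$ instead. There are at least $\theta n/2$ such vertices, and the pairs $ii'$ arising in this way form a connected graph on $[k]$ by Lemma~\ref{lem:R}(iii). Hence we can change $\psi$ on an independent set of at most $\xi^{1/4}n$ vertices so that $|\psi^{-1}(i)|=|V_i|$ for all $i$.

\emph{Embedding.} Consider the deep vertices whose clique belongs to $R'$ and whose distance from the changed vertices exceeds two. Each $\psi^{-1}(i)$ contains at least $\eta n/(3k)$ of them, including at least $\mu\eta n/(3k)$ from $P$. For each $x\in X\cap V_i$ choose one of the latter, keeping all chosen vertices at mutual distance at least three, and embed it on $x$. Delete these vertices from $H$ and $X$ from $G$. Restrict the neighbours of the vertex embedded on $x$ to $N(x)$. Lemma~\ref{lem:blow}, with $\alpha=\eta/4$ and with density parameter and $\zeta$ equal to $d/4$, finishes the embedding.
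\end{proof}

\subsection{Collars and embeddings}\label{sec:embed}

We correct the sizes of the parts with stars, as is usual in extremal cases (see, e.g.,~\cite{KSS01}). We finish with the switching argument of Sauer and Spencer~\cite{SS}.

\begin{lemma}[star lemma]\label{lem:star}
Let $L,V\subseteq V(G)$ with $|L|\ge n/(2r)$, and let $e\le n/(4r(\Delta+1)^2)$. If each vertex of $L$ has at least $e+4r\Delta$ neighbours in $V$, then there are $e$ disjoint stars $K_{1,\Delta}$ with centres in $V$ and leaves in $L$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices of $V$ with at least $(\Delta+1)e$ neighbours in $L$. Take a maximal family of disjoint stars of the required kind which avoid $Y$, and let $f$ be its size. If $f+|Y|\ge e$, we finish greedily with centres in $Y$.

Otherwise let $L'$ consist of the vertices of $L$ outside $Y$ and outside the stars. Then $|L'|\ge n/(4r)\ge(\Delta+1)^2e$. There are at least $(f+4r\Delta)|L'|$ adjacent pairs $(x,y)\in L'\times(V\setminus Y)$. At most $f(\Delta+1)^2e\le f|L'|$ of them have $y$ in a star. At least $\Delta n$ pairs remain, and they contain a further star, a contradiction.
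\end{proof}

\begin{lemma}[completion lemma]\label{lem:complete}
Let $n$ be large and let $\phi$ embed $H[D]$ in $G$. Partition $V(H)\setminus D$ into sets $F_j$ and $V(G)\setminus\phi(D)$ into sets $Y_j$ with $|F_j|=|Y_j|\ge n/(2r)$. Let $N_j$ be the union of $\phi(N(F_j)\cap D)$ and all $Y_{j'}$ for which $H$ has an edge from $F_j$ to $F_{j'}$, where $j'=j$ is allowed. Suppose that every vertex of $Y_j$ misses at most $n/(10r\Delta)$ vertices of $N_j$, and vice versa. Then $\phi$ extends to an embedding of $H$.
\end{lemma}

\begin{proof}
Extend $\phi$ by bijections $F_j\to Y_j$ so that as few edges as possible are mapped to non-edges. Suppose that $v\in F_j$ is an end of such an edge. All but at most $n/(5r)+\Delta+1$ vertices $v'\in F_j$ lie outside $N(v)\cup\{v\}$ and satisfy $\phi(N(v))\subseteq N(\phi(v'))$ and $\phi(N(v'))\subseteq N(\phi(v))$. Exchanging the images of $v$ and such a $v'$ contradicts minimality.
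\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collar}]
Choose $1/C\ll\eps_0\ll\dots\ll\eps_{r+1}\ll1$ and put $s=Cm$. Every vertex of $G$ misses at most $n/r-s$ vertices. In particular $1\le m\le n/C$, and
\begin{equation}\label{eq:deg}
 |N(x)\cap V|\ge|V|-n/r+s\qquad\text{for all }x\in V(G)\text{ and }V\subseteq V(G).
\end{equation}
Let $q\in\{0,\dots,r\}$ be maximal such that $G$ has disjoint sets $A_1,\dots,A_q$ of size $\lceil(1/r-\eps_q)n\rceil$, each spanning at most $\eps_qn^2$ edges. Let $B$ be the set of remaining vertices. The number of non-edges between $A_j$ and its complement is at most
\begin{equation}\label{eq:miss}
 |A_j|n/r-\big(|A_j|^2-2e(A_j)\big)\le3\eps_qn^2 .
\end{equation}

\smallskip\noindent
\textbf{Case 1:} \emph{$q\ge r-1$, or $q=r-2$ and $B$ contains two disjoint sets of size $\lceil(1/r-\eps_{q+1})n\rceil$ joined by at most $\eps_{q+1}n^2$ edges.}

If $q\ge r-1$, let $\sigma$ be the identity, and put $A_r=B$ if $q=r-1$. Otherwise call the two sets $A_{r-1}$ and $A_r$, and let $\sigma$ be the transposition. Distribute any leftover vertices arbitrarily. Put $\eps=\eps_{r+1}$ and choose $\eps\ll\eta\ll1$. Then $|A_j|=n/r\pm\eps n$. Counting as in~\eqref{eq:miss}, there are at most $\eps n^2$ pairs $(x,y)$ such that $x$ misses $y$, $x\in A_j$ and $y\notin A_{\sigma(j)}$ for some $j$.

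Call $x\in A_j$ \emph{good} if it misses at most $\sqrt\eps n$ vertices outside $A_{\sigma(j)}$, and in this case put it into $V_j$. At most $\sqrt\eps n$ vertices are not good. If such a vertex has fewer than $\eta n$ neighbours in some $A_j$, put it into $V_{\sigma(j)}$. It then misses at most $2\eta n$ vertices outside $A_j$. The remaining vertices are called \emph{hubs}. We record that
\begin{itemize}[leftmargin=*]
\item a vertex of $V_j$ misses at most $3\eta n$ vertices outside $V_{\sigma(j)}$, and at most $2\sqrt\eps n$ if it is good;
\item each hub has at least $\eta n/2$ good neighbours in every $V_j$.
\end{itemize}
Let $V_i$ be a largest part. Take $X_1,\dots,X_r$ and $M$, with sides $U$ and $W$, from Lemma~\ref{lem:H}. Note that $M$ has $O(m)$ vertices.

\emph{Step 1: the defects.} Suppose first that there are fewer than $s/2$ hubs. Then $|V_i|\ge n/r-s/2$, so by~\eqref{eq:deg} every vertex has at least $s/2$ neighbours in $V_i$. If $\sigma(i)\ne i$, consider the pair $(V_{\sigma(i)},V_i)$. If $\sigma(i)=i$, consider a maximum cut of $G[V_i]$, with the larger side first. In both cases we have a bipartite graph which remains an $m$-patch after the deletion of any $|V(M)|$ vertices. Embed the components of $M$ in it one after another.

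Now suppose that there are at least $s/2$ hubs. Join a hub to a tuple $(x_1,\dots,x_r)$ of good vertices $x_j\in V_j$ if it is adjacent to all entries. This bipartite graph has density at least $(\eta/2)^r$. Since $1/C\ll\eps\ll\eta$, Lemma~\ref{lem:drc} maps $U$ injectively to hubs so that, for every $v$, the images of $N(v)\cap U$ have at least $\eps^{1/4}n$ common good neighbours in each $V_j$. Remove $U$ from its class. Embed the neighbours of $U$ greedily on good vertices, sending $X_j$ into $V_j$. This is possible because no edge between them is a defect, so each embedded neighbour outside $U$ excludes at most $2\sqrt\eps n$ candidates.

\emph{Step 2: the sizes.} The difference $\sum|X_j|-\sum|V_j|$ is now the number of unused hubs. From each class with $|X_j|>|V_j|$ we remove $|X_j|-|V_j|$ vertices. We assign one removed vertex to each unused hub, and move $e_{j'}=|V_{j'}|-|X_{j'}|$ of them to each class $X_{j'}$ with $e_{j'}>0$. Only $O(\sqrt\eps n)$ vertices are involved. So we can choose them of level greater than $7r+5$ and at mutual distance at least five, and so that a vertex moved from $X_j$ to $X_{j'}$ is as in Lemma~\ref{lem:H}(ii).

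The new defects at a vertex moved to $X_{j'}$ form an induced star with leaves in $X_{\sigma(j')}$. By~\eqref{eq:deg}, every vertex of $G$ has at least $e_{j'}+s-O(m)\ge e_{j'}+4r\Delta$ neighbours in $V_{j'}$ which were not used in Step~1. Hence Lemma~\ref{lem:star} embeds these stars with centres in $V_{j'}$ and leaves in $V_{\sigma(j')}$. The stars for different $j'$ do not compete for vertices. Indeed, if $\sigma(j')\ne j'$, then stars are needed only for vertices which come from $X_{\sigma(j')}$, and in that case this class receives nothing.

Finally embed each vertex assigned to a hub on that hub. Embed its neighbours greedily on good neighbours of the hub, again sending $X_j$ into $V_j$.

\emph{Step 3: completion.} Now $|X_j|=|V_j|$ for all $j$, and $O(\sqrt\eps n)$ vertices have been embedded. An edge with an unembedded end is not a defect and has no end on a hub. So Lemma~\ref{lem:complete} applies to the unembedded parts of the $X_j$ and the unused parts of the $V_j$.

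\smallskip\noindent
\textbf{Case 2:} \emph{Case 1 does not hold.}

Put $t=r-q\ge2$, $\eps=\eps_q$ and $\mu=\eps_{q+1}/2$. Take $\xi\le\mu$ from Lemma~\ref{lem:N}, and choose $\eps\ll\eta\ll\xi$. For $j\le q$ let $V_j$ be the set of vertices with fewer than $\eta n$ neighbours in $A_j$. These sets are disjoint. Let $B'$ be the set of all other vertices.

Call $x\in A_j$ \emph{good} if it lies in $V_j$ and misses at most $\sqrt\eps n$ vertices outside $A_j$. Call $x\in B$ \emph{good} if it misses at most $\sqrt\eps n$ vertices outside $B$; such a vertex lies in $B'$. By~\eqref{eq:miss} and $e(A_j)\le\eps n^2$, only $O(\sqrt\eps n)$ vertices are not good. Hence $V_j$ and $B'$ differ from $A_j$ and $B$ by $O(\sqrt\eps n)$ vertices, and each vertex of $V_j$ misses at most $3\eta n$ vertices outside $V_j$. By the maximality of $q$ and the failure of Case~1, the graph $G[B']$ satisfies the assumptions of Lemma~\ref{lem:N}. Let $X$ be the set of vertices of $B'$ which are not good.

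Apply Lemma~\ref{lem:H} with $\sigma$ the identity, and move $U$ to a new class $X_0$. This gives a proper colouring with classes $X_0,\dots,X_r$. For each $j\le q$ we achieve $|X_j|=|V_j|$ by moving vertices from $X_j$ to $X_0$ or from $X_r$ to $X_j$. As before, we choose the moved vertices of level greater than $7r+5$ and at mutual distance at least five. The only edges inside classes now form stars at the vertices moved to $X_1,\dots,X_q$. We embed these stars in the corresponding $V_j$ by~\eqref{eq:deg} and Lemma~\ref{lem:star}.

The graph $H'=H-(X_1\cup\dots\cup X_q)$ has $|B'|$ vertices. Give each of them the list of those vertices in $B'$ which are adjacent to the images of its embedded neighbours. Let $T$ consist of $X_0$, the vertices of $H'$ with an embedded neighbour, and $O(m/\xi)$ further vertices whose deletion leaves components of size at most $\xi|B'|$. The latter exist since $\pw(H)\le m$. Choose greedily a set $P\subseteq X_r$ of $\lceil\mu n\rceil$ vertices at distance at least five in $H$ from each other and from all moved vertices. Lemma~\ref{lem:N} embeds $H'$ in $G[B']$, respecting the lists, so that $X$ is covered by vertices of $P$.

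If $v\in P$ is mapped to $x\in X$, then $x$ has at least $\eta n/2$ good neighbours in each $V_j$. Embed the neighbours of $v$ in $X_1,\dots,X_q$ greedily on such vertices. This is possible because, by the choice of $P$, all their other embedded neighbours lie on good vertices of other parts. Now no unembedded vertex has a neighbour in its own class or a neighbour mapped to $X$, and Lemma~\ref{lem:complete} finishes the embedding.
\end{proof}

\subsection{Collars in planar graphs}\label{sec:planar}

Beads can be glued together. If we identify the terminals of one bead with the terminals of another, or with two vertices of its side $U$ which have a common neighbour, then the result is a bead.

Let $M$ be a bipartite graph whose side $U$ is linearly or cyclically ordered. We call $M$ \emph{non-crossing} if any two distinct $y,y'\in W$ have at most two common neighbours, and there are no distinct $a,b,c,d\in U$ in this order with $a,c\in N(y)$ and $b,d\in N(y')$.

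\begin{lemma}\label{lem:interval}
A non-crossing graph with $U=\{1,\dots,p\}$ and $p\ge2$ is contained, with sides preserved, in a bead with terminals $1$ and $p$.
\end{lemma}

\begin{proof}
We use induction on $p$; the case $p=2$ is clear. Vertices with neighbourhood $\{1,p\}$ can be added at the end, so assume that there are none. If some vertex is adjacent to $1$ and $p$, call it $y$. Otherwise let $b$ be the largest point other than $1$ which shares a neighbour with $1$, or $b=2$ if there is none, and add a vertex $y$ with neighbourhood $\{1,b,p\}$.

In both cases $y$ has at least three neighbours. By the non-crossing property and the choice of $b$, no other neighbourhood has points strictly on both sides of a neighbour of $y$. So every other neighbourhood lies in the closed interval between two consecutive neighbours of $y$. Apply induction to these intervals and glue the resulting beads to the star at $y$.
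\end{proof}

The idea of the next proof is to enlarge $S_0$ until no face has a short path across it which cuts off a long piece of the boundary on both sides. A collar can then only follow the boundary of a single face.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Replace every vertex of $S_0$ by vertices of degree one, one for each incident edge. This makes $H$ planar, increases $|S_0|$ by a factor of at most $\Delta$, and does not affect the collars of supersets of $S_0$. So we may assume that $H$ is drawn on the sphere.

Put $\kappa=14r+2$. We grow a subgraph $\Gamma$ of $H$, starting with the edgeless graph on $S_0$. Each component $\Gamma'$ of $\Gamma$ is regarded as a plane graph on its own. Its faces are therefore discs, and we write $|f|$ for the length of the boundary walk of a face $f$. An \emph{ear} in $f$ is a path or cycle of $H$ of length at most $\kappa$ which starts and ends in $\Gamma'$ and otherwise lies in $f$. It splits $f$ into two faces. We apply the following operations for as long as possible, giving priority to the first.
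\begin{enumerate}[label=\rm(\arabic*)]
\item If some path of length at most $\kappa$ joins two components, add a shortest such path.
\item If an ear splits a face into two faces of length at least $3\kappa$ each, add it.
\end{enumerate}
Let $\Phi$ be the sum of $\max\{0,|f|-3\kappa\}$ over all faces of all components. Initially $\Phi=0$. Operation~(1) is used at most $|S_0|$ times. It merges two faces and adds at most $2\kappa$ to their total length, so it raises $\Phi$ by at most $5\kappa$. An ear added by~(2) meets no other component and lowers $\Phi$ by at least $3\kappa-2\kappa=\kappa$. So there are at most $6|S_0|$ operations, and $S=V(\Gamma)$ has size $O(|S_0|)$.

Let $M$ be a collar of $S$, and let $P_u$, for $u\in U$, be the paths from its definition. We may assume that two of these paths stay together once they meet. If $u$ and $u'$ have a common neighbour $y$ in $M$, then $P_u$, $uyu'$ and $P_{u'}$ form a walk of length at most $\kappa$. As $M$ is connected and~(1) does not apply, all the paths end in the same component $\Gamma'$. Moreover $M$ and the paths, apart from their ends, lie in a single face $f$ of $\Gamma'$.

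The paths form disjoint trees in $f$, each attached to the boundary by one edge, and the vertices of $U$ are leaves of these trees. Adding the trees to $\Gamma'$ turns $f$ into a disc whose boundary walk visits each vertex of $U$ exactly once. This defines a cyclic order on $U$. The vertices of $W$ and the edges of $M$ are drawn in the disc, so $M$ is non-crossing.

Put $K=3\kappa\Delta^{7r+1}$. We claim that two vertices $u,u'$ with a common neighbour $y$ in $M$ have distance at most $K$ in the cyclic order. This is clear if they lie in the same tree. Otherwise $P_u$, $uyu'$ and $P_{u'}$ form an ear. Since~(2) does not apply, one of the two faces it creates has length less than $3\kappa$. All points of $U$ on the corresponding arc from $u$ to $u'$ are within distance $7r$ of a vertex of this face. There are at most $K$ such points, which proves the claim.

Lemma~\ref{lem:interval} gives a bead for each of the finitely many non-crossing graphs with $2\le|U|\le10K$, maximum degree at most $\Delta$ and no isolated vertex in $W$. Let $Q$ be obtained by gluing all of them, in both directions, along their terminals. If our collar has $|U|\le10K$, then $M\subseteq Q\subseteq Q^{(6)}$.

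Otherwise, by the claim, each $N_M(y)$ lies in a unique shortest arc, and this arc has length at most $K$. Call a point of $U$ \emph{exposed} if it is not an interior point of any such arc. Since $M$ is non-crossing, the ends of every maximal arc are exposed. So the exposed points cut the cyclic order into $\ell$ intervals of length at most $K$, where $10\le\ell\le|U|$, and each $N_M(y)$ lies in one of these closed intervals. Hence $M\subseteq Q^{(\ell)}$.
\end{proof}

\subsection{Rings in patches}

We first find many well spread copies of a bead. For this we use a branching random walk similar to that of Grzesik, Janzer and Nagy~\cite{GJN}. We then join the copies into short rings, using the following special case of a theorem of Janzer. Long rings are closed through a breadth-first search tree, as in the work of Bondy and Simonovits~\cite{BS}.

\begin{theorem}[{\cite[Theorem~3.1]{Jan}}]\label{thm:janzer}
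For every $b$ there is $C$ with the following property. Let $J$ be an $n$-vertex graph with at least $Cn^{4/3}$ edges. Let $\approx$ be a symmetric relation on its edges such that, for every edge $e$ and every vertex $x$, at most $b$ edges $e'$ at $x$ satisfy $e\approx e'$. Then $J$ contains a $6$-cycle in which no two distinct edges are related.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
In this proof implicit constants depend on $r$ and $Q$, but not on $C$. We may assume that $d$ is an integer. Since $C\sqrt n\le d\le n$, the number $n$ is large.

Take a star with leaves $u,u'',u'$ and glue a copy of $Q$ on each pair of leaves. This is a symmetric bead $Q^+$ with terminals $u$ and $u'$. Let $b$ be its order. Between its terminals it contains both a single copy of $Q$ and two copies in series. So it suffices to find a ring of copies of $Q^+$ whose length lies in $[\ell/2,\ell]$.

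\smallskip
\emph{Step 1: many beads.} Let $c=1/(8r)$. Reduce all degrees in $A$ to $d$. Delete the vertices of $B$ of degree less than $cd/2$, and round the other degrees in $B$ down to powers of two by deleting edges. There remain $N\ge cdn/4$ edges, and all degrees in $B$ are at least $D_0=cd/4$.

A \emph{random star} consists of a centre $y\in B$, chosen with probability $\deg(y)/N$, and of independent uniform leaves in $N(y)$. Let $D=\deg(y)$, and let $\lambda_j(a,a')$ count the common neighbours of $a$ and $a'$ of degree $j$. For any two specified leaves,
\begin{equation}\label{eq:pair}
 \Prob(D=j\text{ and the two leaves are }a,a')=\frac{\lambda_j(a,a')}{Nj}.
\end{equation}
Given this event, the centre is uniform among these common neighbours.

We define a random homomorphism $\phi$ of $Q^+$ to the patch. Map the terminals to the two leaves of an initial random star, and keep its value of $D$ throughout. Then follow the construction of $Q^+$. Map each new vertex of $W$ to a uniform common neighbour of degree $D$ of the images of its pair, and map its new leaves to independent uniform neighbours of that vertex. By induction and~\eqref{eq:pair}, the image of the star at each vertex of $W$ is distributed as a random star.

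A new leaf repeats an earlier image with probability at most $b/D_0$. By~\eqref{eq:pair}, and since $D$ is a power of two, the probability that a given centre has at most $10b^2$ choices is at most
\[
 \sum_j\frac{10b^2n^2}{Nj}\le\frac{20b^2n^2}{ND_0}=O(n/d^2).
\]
If it has more choices, it repeats an earlier image with probability at most $1/(10b)$. So for large $C$ the map $\phi$ is injective with probability at least $1/2$.

Next, for a terminal $u$, another vertex $z$ of $Q^+$, and any vertices $a,x$ of the patch, we claim that
\begin{equation}\label{eq:spread}
 \Prob\big(\phi(u)=a,\ \phi(z)=x\big)=O\big(1/(dn)\big).
\end{equation}
There is a sequence of stars from the initial one to a star containing $z$, in which each star is attached to a pair of leaves of its predecessor. Consider the last of them which contains $u$, and let $y$ be the image of its centre. Then $\phi(z)$ is determined by $y$, the images of the other leaves of this star, and fresh randomness. So, given $y$ and $\phi(z)$, the vertex $\phi(u)$ is uniform in $N(y)$. The probability in~\eqref{eq:spread} is therefore at most $\Exp[\mathbf 1_{\phi(z)=x}/D]$. Also $\Prob(\phi(z)=x)\le\deg(x)/N$. If $x\in B$, then $D=\deg(x)$ on this event, and we get the bound $1/N$. If $x\in A$, we get $d/(ND_0)$. This proves~\eqref{eq:spread}.

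Take a maximal family $\mathcal Q$ of copies of $Q^+$ in which two copies with a common terminal have no other common vertex. Every injective $\phi$ sends a terminal and a second vertex into one member of $\mathcal Q$. Hence~\eqref{eq:spread} gives $|\mathcal Q|=\Omega(dn)$. By a random bipartition of the vertices we can pass to a subfamily of size $\Omega(dn)$ in which no terminal of one copy is a non-terminal of another.

Let $J$ be the graph whose edges are the terminal pairs of this subfamily. For an edge $e$ let $V_e$ be the vertex set of its copy, and let its \emph{interior} be $V_e\setminus e$. Call a subgraph of $J$ \emph{clean} if its edges have disjoint interiors. We need a clean cycle with length in $[\ell/2,\ell]$. By construction,
\begin{equation}\label{eq:proper}
 \text{for distinct $x$ and $z$, at most one edge $e$ at $x$ has $z\in V_e$.}
\end{equation}
So by Theorem~\ref{thm:janzer} every subgraph of $J$ with at least $n^{7/5}$ edges contains a clean $6$-cycle.

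\smallskip
\emph{Step 2: short rings.} Let $h=\lceil\log^3n\rceil$. Call an edge $e$ of a subgraph of $J$ \emph{flexible} if, for every set $Z$ of at most $h$ vertices outside $V_e$, the subgraph has a clean $6$-cycle through $e$ whose copies of $Q^+$ avoid $Z$. Starting with $J$, delete edges which are not flexible one at a time, and record for each a set $Z_e$ witnessing this.

Suppose that at least half of the edges are deleted. Let $Y$ contain each vertex of the patch independently with probability $1/h$. A deleted edge $e$ satisfies $V_e\subseteq Y$ and $Z_e\cap Y=\emptyset$ with probability at least $h^{-b}/4$. Since $J$ has $\Omega(n^{3/2})$ edges, for some $Y$ there are at least $n^{7/5}$ such edges, and they contain a clean $6$-cycle. Let $e$ be the edge of this cycle which was deleted first. The whole cycle was present at that time and its copies avoid $Z_e$, a contradiction.

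So we are left with a graph $J'$ with $\Omega(dn)$ edges, all of them flexible. In a clean cycle of $J'$ of length at most $h/b$ we can replace an edge by five new edges and keep the cycle clean. Starting from a $6$-cycle, this settles the case $\ell\le\log^2n$.

\smallskip
\emph{Step 3: long rings.} Let $\ell>\log^2n$. By flexibility, the ends of each edge $e$ of $J'$ are joined by at least $h/(5b)$ clean paths of length five whose vertex sets in the patch meet pairwise only in $e$. Call them the \emph{detours} of $e$. Colour the vertices of the patch red or blue independently and uniformly. By Chernoff's inequality, with probability $1-o(1)$ every edge has at least $\log^2n$ detours whose vertices in the patch are all red, except possibly for the two ends. With probability $\Omega(1)$, a fraction $\Omega(1)$ of the edges $e$ of $J'$ have $V_e$ entirely blue. Fix a colouring with both properties.

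The blue edges contain a bipartite graph of minimum degree $\Omega(d)$. Let $L_0,L_1,\dots$ be its breadth-first search layers from some vertex, and let $i$ be minimal with $|L_{i+1}|<2|L_i|$. Then $1\le i\le\log n$ and $|L_{i-1}|\le|L_i|$. So one of the pairs $(L_{i-1},L_i)$ and $(L_i,L_{i+1})$ contains a subgraph of minimum degree $\Omega(d)$, which exceeds $b\ell$ for large $C$.

By~\eqref{eq:proper} we can greedily find in this subgraph a clean path of length $2\lceil\ell/4\rceil$ with both ends in the lower layer. Close it to a cycle through the search tree. This uses at most $2\log n$ edges, and all new vertices of the cycle lie in earlier layers. Replace these edges one by one with red detours which are disjoint apart from their ends. This is possible because the earlier detours block only $O(\log n)$ of the $\log^2n$ candidates. The result is a clean cycle of length between $\ell/2$ and $\ell/2+2+10\log n\le\ell$.
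\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In both parts $G$ has independent sets $I_1,\dots,I_{r-2}$ and cliques $K$ and $K'$. Any two of these sets other than $K,K'$ are completely joined. We suppose that $H$ is a spanning subgraph of $G$ and derive a contradiction.

(a) Let $n=k^2$. Let the $r$ sets have equal size, with no edges between $K$ and $K'$, and add a set $Z$ of about $c'k$ vertices adjacent to all others. Then $\delta(G)=(1-\frac1r)n+|Z|/r-1$.

For $r=2$ let $H$ be the $k\times k$ grid. Both $K$ and its complement have $\Omega(n)$ vertices. Either $\Omega(k)$ rows meet both sets, or each set contains a whole row, and then all columns meet both. So $\Omega(k)$ edges of $H$ leave $K$, and all of them meet $Z$.

For $r=3$ add parallel diagonals to all squares of the grid. No triangle meets both $K$ and $K'$, so there are $\Omega(n)$ triangles which meet $K$ and $\Omega(n)$ which do not. The same argument, applied to horizontal and vertical strips of triangles, gives $\Omega(k)$ edges which lie in one triangle of each kind. Such an edge has no end in $K\cup K'$. As $I_1$ is independent, it meets $Z$.

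In both cases $|Z|=\Omega(k)$, which is false for small $c'$.

(b) Obtain $H$ from the $(r-1)$-th power of a path by replacing each vertex with an independent \emph{class} of $2rh$ vertices. Let $z=\lfloor c's\rfloor$, and let $|I_j|=n/r-z$ and $|K|=|K'|=n/r+(r-2)z/2$, adjusting $z$ by one if necessary. Between $K$ and $K'$ place a $K_{h,h}$-free bipartite graph of minimum degree greater than $rz$. For small $c'$, a random bipartite graph with edge probability $\frac12n^{-2/h}$ has both properties with positive probability. Then $\delta(G)\ge(1-\frac1r)n+z$.

Label each class with one of the $r$ sets which contains at least $h$ of its vertices. The classes with fewer than $h$ vertices in $K$ cover less than half of $K$, and likewise for $K'$. So we can arrange that both labels $K$ and $K'$ occur. Take two classes with these labels which are closest along the path. Any $r-1$ consecutive classes are pairwise completely joined, so they cannot all be labelled with sets $I_j$. Hence at most $r-2$ classes lie between our two. They are therefore completely joined, and this gives a $K_{h,h}$ between $K$ and $K'$.
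\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Classes with small separators}

A \emph{separator} of an $n$-vertex graph is a vertex set whose deletion leaves components of size at most $2n/3$. If all graphs in a hereditary class have separators of size $O(n^{1-\eps})$, where $0<\eps<1$, then recursion shows that they have pathwidth $O(n^{1-\eps})$ (see~\cite[Theorem~20]{Bod}). Graphs with an excluded minor have separators of size $O(\sqrt n)$~\cite{AST}. Graphs of treewidth $k$ have pathwidth $O(k\log n)$~\cite{Bod}. They also have acyclic $(k+1)$-colourings, being subgraphs of $(k+1)$-colourable chordal graphs. So Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:classes}
For all $r,\Delta\ge2$ and $k\ge1$ there is $C$ such that the following holds for all $n$-vertex graphs $G$ and $H$ with $\Delta(H)\le\Delta$.
\begin{enumerate}[label=\rm(\alph*)]
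\item If $H$ is $r$-colourable and has no $K_k$-minor, and $\delta(G)\ge(1-\frac1r)n+Cn^{1-1/(2\Delta)}$, then $G$ contains $H$.
\item If $H$ has treewidth at most $k$ and $\delta(G)\ge\frac k{k+1}n+C\log n$, then $G$ contains $H$.
\end{enumerate}
\end{corollary}

The case $k=1$ of (b) is the theorem of Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi~\cite{CLNS}. Theorem~\ref{thm:collar} also contains the result of~\cite{KSS01} on $F$-factors: a suitable union of fewer than $2r$ copies of $F$ is a splitter with no collars.

We also obtain a polynomial counterpart of the equivalence theorem of~\cite{BPTW}, in which the embedding property is itself one of the equivalent conditions.

\begin{corollary}
For a hereditary class $\mathcal C$ of bipartite graphs of bounded degree the following are equivalent. Implicit constants may depend on $\mathcal C$.
\begin{enumerate}[label=\rm(\arabic*)]
\item For some $\eps>0$, all $n$-vertex graphs in $\mathcal C$ have separators of size $O(n^{1-\eps})$.
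\item For some $\eps>0$, they all have pathwidth $O(n^{1-\eps})$.
\item For some $\eps>0$ and $C$, they are all contained in every $n$-vertex graph with minimum degree at least $n/2+Cn^{1-\eps}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We noted (1)$\Rightarrow$(2) above, and (2)$\Rightarrow$(3) follows from Theorem~\ref{thm:main}(a). For (3)$\Rightarrow$(1), embed into two equal cliques with $\Theta(n^{1-\eps})$ common vertices.
\end{proof}

Binary trees show that bandwidth cannot be added to this list.

\subsection{Universality for planar graphs}

Theorem~\ref{thm:main}(b), the four colour theorem and Proposition~\ref{prop:lower}(a) give the following strengthening of the universality criterion of~\cite{BPTW}.

\begin{corollary}
For every $\Delta$ there is $C$ such that an $n$-vertex graph $G$ contains
\begin{enumerate}[label=\rm(\alph*)]
\item all bipartite planar graphs, if $\delta(G)\ge\frac12n+C\sqrt n$,
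\item all $3$-colourable planar graphs, if $\delta(G)\ge\frac23n+C\sqrt n$,
\item all planar graphs, if $\delta(G)\ge\frac34n+C\sqrt n$,
\end{enumerate}
with $n$ vertices and maximum degree at most $\Delta$. For $\Delta\ge6$ the order $\sqrt n$ is best possible in {\rm(a)} and {\rm(b)}.
\end{corollary}

The constant $\frac34$ in (c) is optimal because of $K_4$-factors. We do not know whether an error term of order $\sqrt n$ is needed there.

\end{document}
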